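# The birth of the universe in a model with radiation and a generalized Chaplygin gas: the tunneling probability at long times and the threshold α = 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a closed Friedmann-Robertson-Walker universe with radiation and a generalized Chaplygin gas of parameters $A$, $B$ and $0<\alpha\le1$. In Schutz's time, the Wheeler-DeWitt equation describes a wave packet leaking out of a well. For the packet used in earlier numerical work, we determine the tunneling probability at exponentially long times in the semiclassical limit. The error is smaller than the probability carried by a single quasi-bound level. The result is a Maxwell tail plus an explicit correction that oscillates with the logarithm of time. It shows that the tunneling probability grows with the mean energy and with $A$, and that growth with $B$ has the sharp threshold $\alpha=1/3$. Above the threshold the probability oscillates as a function of $B$. This includes the standard Chaplygin gas, for which monotonic growth had been reported.

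## I. Introduction

Quantum cosmology should tell us how likely a small closed universe is to become an inflating one, and when. In minisuperspace models with radiation the question is precise. Schutz's variables [1] supply a clock, and one can follow a wave packet through the potential barrier.

Monerat *et al.* [2] did this numerically for radiation and a Chaplygin gas, extending a study with a cosmological constant [3]. They found that the tunneling probability $TP$ increases with the mean energy $E_m$ of the packet and with both parameters $A$ and $B$ of the gas. They concluded that the universe prefers the largest values of these parameters. The same conclusion was later drawn for the generalized gas [4], and the method remains in use [5]. Stationary treatments at a fixed energy appear in [6, 7].

Here the time-dependent problem is treated analytically, for every $0<\alpha\le1$. Theorem 1 gives a two-term formula for $TP$. The second term is needed because, at fixed $B$ and $\alpha=1$, the whole dependence on $B$ is of that order. Theorem 2 then settles the three monotonicity claims in this regime. Those for $E_m$ and $A$ hold. The one for $B$ holds for $\alpha\le1/3$ and fails for every $\alpha>1/3$.

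Several ideas come from earlier work. The decay of a trapped packet is described as a sum over resonances in [8, 9], and rigorous resonance expansions for wells are given in [10]. It has also been observed that components above the barrier can dominate an apparent tunneling signal [11]. Our packet spreads over a diverging number of levels, crosses the top of the barrier, and moves in a potential unbounded below. We therefore use Abel means, a formula of Pleijel's type [12] and a Tauberian argument in place of a resonance expansion. The periodic function that results is of a kind familiar from harmonic sums [13]. To our knowledge, the two-term formula and the threshold are new.

Section II presents the classical model and Section III quantizes it. Section IV finds the energy distribution of the packet. Section V contains the main results, Section VI applies them to the onset of inflation, and Section VII concludes. The turning-point estimates are proved in the Appendix.

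## II. The classical dynamics

The Hamiltonian of [4] is $H=p_a^2/12+V(a)-p_T$, with

$$V(a)=3a^2-a^4\left(\frac{A+Ba^{-\gamma}}{\pi^2}\right)^{3/\gamma},\qquad \gamma=3(1+\alpha)\in(3,6].$$

The model of [2] is the case $\alpha=1$. Introduce

$$h=\frac1{18}\Big(\frac{A}{\pi^2}\Big)^{3/\gamma},\qquad x=\sqrt{6h}\,a,\qquad \beta=\frac{B}{\pi^2}\Big(\frac{2h}{3}\Big)^{\gamma/6},\qquad \kappa=\beta^{3/\gamma}.$$

Then $V=W/2h$, where

$$W(x)=x^2-x\,(x^\gamma+\beta)^{3/\gamma},\qquad |W+\kappa x|\le x^2+x^4. \tag{1}$$

From now on $E$ denotes $2h$ times the radiation energy, while $E_m$ keeps the units of [2].

The potential is positive somewhere exactly when $\beta<2/(3\sqrt3)$, which we assume. With $w=x^\gamma/(x^\gamma+\beta)$ one finds

$$2-W''=x^2w^{1-3/\gamma}\,[\,3(1+\gamma)-3(\gamma-3)w\,].$$

The bracket lies between 12 and 21. Applying $x\,\partial_x\ln$ to the right side therefore gives at least $2+(\gamma-3)(1-w)(1-\gamma w/4)>0$. So $W'$ is strictly concave, and $W$ has a single barrier, of height $W_*\le1/4$, at a point $x_*<1$. Also $W\ge-\kappa>-2/3$ on $[0,1]$, and $W''$ is locally bounded uniformly in $\beta$.

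For $0<E<W_*$ there are two simple turning points $x_1<x_2$. With $k=\sqrt{E-W}$, define

$$\theta=\frac1h\int_0^{x_1}k\,dx+\frac\pi4,\qquad S=\frac1h\int_{x_1}^{x_2}|k|\,dx,\qquad t_w=2\int_0^{x_1}\frac{dx}{k},\qquad t_b=2\int_{x_1}^{x_2}\frac{dx}{|k|}.$$

Here $t_w$ is the conformal time from big bang to big crunch, and $t_b$ is the Euclidean period under the barrier. We have $\partial_E\theta=t_w/4h$ and $\partial_ES=-t_b/4h$. Set

$$\nu=\theta/\pi,\qquad \Delta=4\pi/t_w,\qquad \lambda=2\pi t_b/t_w .$$

Raising $E$ by $h\Delta\zeta$, with $\zeta$ bounded, changes $\nu$ by $\zeta+o(1)$ and $2S$ by $-\lambda\zeta+o(1)$. Thus $h\Delta$ is the level spacing in the well.

## III. The quantization of the model

The Wheeler-DeWitt equation of [2, 4] becomes

$$2ih\,\partial_\tau\Psi=(-h^2\partial_x^2+W)\Psi,\qquad \Psi(0,\tau)=0. \tag{2}$$

Since $W\sim-x^4$, a classical universe reaches $x=\infty$ in finite conformal time. All stationary solutions are square integrable, and a boundary condition at infinity is needed [14]. A self-adjoint choice would reflect the inflating universe back. We impose the outgoing condition [15], which is the one intended in [4].

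Let $f(x,z)$ solve $-h^2f''+Wf=zf$, with

$$f\sim|W|^{-1/4}\exp\Big(\frac ih\int_2^x\sqrt{-W}\,dx'\Big),\qquad x\to\infty.$$

Let $u$ and $\tilde u$ be the solutions with $(u,hu')=(0,1)$ and $(\tilde u,h\tilde u')=(1,0)$ at $x=0$.

Let $L$ be the operator in (2), acting on functions that vanish at $0$ and whose Wronskian with $f$ vanishes at infinity. Such a function $\phi$ behaves as $d\cdot f$ at infinity for some number $d$. Integration by parts gives

$$\mathrm{Im}\langle\phi,L\phi\rangle=-h|d|^2,\qquad \mathrm{Im}(\bar f\,hf')(x)=1+\frac{\mathrm{Im}\,z}{h}\int_x^\infty|f|^2 . \tag{3}$$

For $\mathrm{Im}\,z>0$ it follows that $f(0)\ne0$ and that $m(z)=hf'(0)/f(0)$ has positive imaginary part. The resolvent $R(z)=(L-z)^{-1}$ has the symmetric Hilbert-Schmidt kernel

$$R(x,x')=\frac{u(x_<)f(x_>)}{h\,f(0)} . \tag{4}$$

Hence $\|R\|\le1/\mathrm{Im}\,z$, and (2) defines a contraction semigroup. In particular $N(\tau)=\|\Psi(\tau)\|^2$ is non-increasing.

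The tunneling probability is

$$TP(\tau)=1-\int_0^b|\Psi(x,\tau)|^2dx,\qquad b\ge x_*.$$

It includes the probability that has already reached infinity. In [2], $b$ is the outer turning point at the mean energy. Our results are uniform in $b$.

## IV. Wave packets

The initial state of [2–4], proportional to $a\,e^{-4E_ma^2}$, is

$$\Psi_0(x)=h^{-1/2}\psi(x/h),\qquad \psi(y)=2\pi^{-1/4}\vartheta^{3/4}\,y\,e^{-\vartheta y^2/2},\qquad \vartheta=\tfrac43hE_m .$$

Its kinetic energy has the Maxwell distribution

$$\rho(E)=\frac{2}{\sqrt\pi}\,\vartheta^{-3/2}\sqrt E\,e^{-E/\vartheta},\qquad F(E)=\int_0^E\rho .$$

**Standing assumption.** The exponent $\alpha$ is fixed and $h\to0$. The parameter $\beta$ stays in a compact subset of $[0,2/(3\sqrt3))$, and $\vartheta$ in a compact subset of $(0,\infty)$.

The last condition says that $E_m$ is comparable to the barrier height. Fixed $B$ corresponds to $\beta\to0$. The main example of [2] has $h\approx5.6\times10^{-4}$. Below, $C$ and $c$ are positive constants independent of $h$.

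Put $\Phi=R(z)\Psi_0$ and $G(z)=\langle\Psi_0,\Phi\rangle$, and let $d$ be the outgoing coefficient of $\Phi$. By (3), for $z=E+i\eta$,

$$\mathrm{Im}\,G=\eta\|\Phi\|^2+h|d|^2. \tag{5}$$

Since $-isG(is)\to1$ as $s\to\infty$, the measure $d\mu_\eta=\pi^{-1}\mathrm{Im}\,G(E+i\eta)\,dE$ is a probability measure.

**Lemma 1.** *Let $z=E+i\eta$ with $0<\eta=o(h)$, and fix a small $\epsilon>0$. The following hold uniformly in $E$.*

*(a) If $\epsilon\le E\le W_*-\epsilon$, then*
$$\|f\|^2=t_we^{2S}(1+o(1)),\qquad \frac{m-i\sqrt E}{m+i\sqrt E}=e^{2i\theta}+o(1).$$

*(b) Fix $E_1\in(0,W_*)$ and $x_0\in(x_1(E_1),x_*)$. For $-2\le E\le E_1$ put $I(x)=h^{-1}\int_x^{x_2}|k|$, where $x_2$ is the outermost turning point. Up to a constant phase, $f=|k|^{-1/2}e^{I}(1+o(1))$ on $[x_0,x_*]$. Moreover $\|f\|_{L^2(x_*,\infty)}\le Ce^{I(x_*)}$.*

*(c) If $W_*-\epsilon^2\le E\le1$, then $\|f\|\le C_\epsilon e^{3\epsilon/h}$ and $\|R\|\le C_\epsilon h^{-1}e^{9\epsilon/h}$.*

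*(d) If $E\le-1$ or $E\ge W_*+\epsilon$, then $\|R\|\le C_\epsilon/h$ and $\|\Phi\|\le C_\epsilon h^{-1/2}/(1+|E|)$. If $E\le-1$, then also $|d|\le Ce^{-c/h}/|E|$.*

The proof is in the Appendix. We next compare $G$, in two ways, with its value $G_0(z)=\int\rho(E)\,dE/(E-z)$ for $W=0$.

**First comparison.** Let $|z|\le3$ and $y=x/h$. Gronwall's inequality on $x\le3$, and the Liouville-Green bounds beyond, give $|u|+|\tilde u|\le Ce^{Cy}$. They also show that $u$ and $\tilde u$ differ from their values for $W=0$ by at most $Che^{Cy}$. Variation of constants gives

$$\Phi=d\,f+r,\qquad r(x)=\frac1h\int_x^\infty[u(x)\tilde u(x')-\tilde u(x)u(x')]\Psi_0(x')\,dx', \tag{6}$$

where $|r|\le Ch^{-1/2}e^{-cy^2}$, $d=h^{-1/2}\hat\psi/f(0)$ and $\hat\psi=\int u\psi\,dy$. Since $f/f(0)=\tilde u+mu$,

$$G=\int\Psi_0r\,dx+\hat\psi\int\tilde u\psi\,dy+m\hat\psi^2 .$$

For $W=0$ one has $m=i\sqrt z$ and $\hat\psi^2=\hat\psi_0^2=2\sqrt\pi\,\vartheta^{-3/2}e^{-z/\vartheta}$. Therefore

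$$G-G_0=\hat\psi_0^2\,(m-i\sqrt z)+O(h)(1+|m|),\qquad \sqrt E\,\hat\psi_0(E)^2=\pi\rho(E). \tag{7}$$

**Second comparison.** Let $z=E+is$, with $E$ in a compact subset of $(0,\infty)$. Let $\varphi=(-\partial_y^2-z)^{-1}\psi$, with $\varphi(0)=0$. Then $|\varphi|\le Ce^{-csy}$ for $s\le1$, and $|\varphi|\le Cs^{-1}e^{-cy}$ for $s\ge1$. The resolvent identity reads, in the variable $y$,

$$G=G_0-\int W\varphi^2dy+\int W\varphi\;R(W\varphi)\,dy.$$

Using (1) and $\|R\|\le1/s$, we get for $s\ge h^{1/4}$

$$|G-G_0-h\kappa G_1|\le Ch^2(s^{-4}+s^{-2}),\qquad G_1(z)=\int_0^\infty y\,\varphi^2\,dy. \tag{8}$$

In particular, $\mu_\eta$ tends weakly to $\rho\,dE$ as $h,\eta\to0$.

The function $\varphi$ equals $\hat\psi_0e^{i\sqrt z\,y}$ plus a term with Gaussian decay. So $G_1$ stays bounded as $s\to0$, and

$$F_1(E)=-\frac1\pi\int_0^\infty\mathrm{Re}\,G_1(E+is)\,ds$$

is a continuous function of $E>0$ and $\vartheta$ alone.

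**Lemma 2.** *Let $0<\eta=o(h)$, and let $E$ stay a fixed distance from the ends of $(0,W_*)$. Consider a sequence $h\to0$ along which $E$, $\beta$, $\vartheta$ and $\nu(E)$ mod 1 converge, and write $\nu$ for the last limit.*

*(i) $\mu_\eta([E',E'+h])\le Ch$ for all $E'$ in a fixed neighborhood of $E$.*

*(ii) In the variable $\zeta=(E'-E)/(h\Delta)$, the measure $\mu_\eta/h$ converges vaguely to $\Delta\rho(E)\sum_{n\in\mathbb Z}\delta_{n-\nu}$.*

*(iii) At the point $E_0=E+h\Delta(\tfrac12-\nu)$, midway between two levels,*
$$\mu_\eta((-\infty,E_0])=F(E_0)+h\kappa F_1(E_0)+o(h).$$

*Proof.* Let $z=E'+is$ with $s\le h^{1/4}$. On a short fixed interval $[0,\bar x]$ where $E'-W\ge c$, write $f\propto e_++\varrho e_-$. Here $e_\pm$ are the Liouville-Green solutions

$$e_\pm=(z-W)^{-1/4}\exp\Big(\pm\frac ih\int_0^x\sqrt{z-W}\Big)(1+O(h)).$$

The flux (3) is positive at $\bar x$, which forces $|\varrho e_-(\bar x)|\le2|e_+(\bar x)|$. Hence $|\varrho|\le Ce^{-cs/h}$. For any sufficiently large constant $K$ this gives

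$$|m-i\sqrt z|\le C(h+e^{-cs/h}),\qquad Kh\le s\le h^{1/4}. \tag{9}$$

By (7), $G$ is bounded at $s=\eta+Kh$. Its imaginary part there is the Poisson integral of $\mu_\eta$, and (i) follows.

Now put $z=E+i\eta+h\Delta\zeta$ and $\omega(\zeta)=(m-i\sqrt E)/(m+i\sqrt E)$. This function is analytic and bounded by 1 for $\mathrm{Im}\,\zeta\ge0$. By Lemma 1(a), it converges to $e^{2\pi i(\nu+\zeta)}$ locally uniformly on the real axis. The Poisson formula extends the convergence to compact subsets of the closed half-plane. Away from the points $n-\nu$, equation (7) then yields

$$G-G_0=-\pi\rho(E)\,[\cot\pi(\nu+\zeta)+i]+o(1). \tag{10}$$

Locally uniform convergence of functions with positive imaginary part implies vague convergence of their measures. This proves (ii).

For (iii), Fubini's theorem gives Pleijel's formula in the form

$$\mu_\eta((-\infty,E_0])=\frac12-\frac1\pi\int_\eta^\infty\mathrm{Re}\,G(E_0+is)\,ds .$$

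The same formula with $G_0$ and $\eta=0$ gives $F(E_0)$. We estimate the integral of $\mathrm{Re}(G-G_0-h\kappa G_1)$ over three ranges.

- For $s\le Kh$, the cotangent in (10) is purely imaginary, so the contribution is $o(h)$.
- For $Kh\le s\le h^{1/4}$, equations (7) and (9) give $O(h^{5/4})+O(he^{-cK})$.
- For $s\ge h^{1/4}$, equation (8) gives $O(h^{5/4})$.

Letting $h\to0$ and then $K\to\infty$ proves (iii). ∎

## V. The tunneling effect in the early universe

### A. Tunneling probability as a function of time

Fix $\epsilon_0>0$. We call $\tau$ a *long time* if

$$\tau=t_w(E)\,e^{2S(E)}\qquad\text{for some }E\in[\epsilon_0,W_*-\epsilon_0]. \tag{11}$$

For small $h$ this $E$ is unique. It is the energy whose WKB lifetime equals $\tau$.

**Theorem 1.** *Uniformly over long times,*

$$\boxed{\,TP(\tau)=1-F(E)-h\kappa F_1(E)-h\Delta\rho(E)\,\Sigma(\nu,\lambda)+o(h)\,} \tag{12}$$

*where $\nu$, $\Delta$ and $\lambda$ are evaluated at $E$, and*

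$$\begin{aligned}\Sigma(\nu,\lambda)&=\frac12-\nu+\sum_{n\in\mathbb Z}\Big[\exp\big(-e^{\lambda(n-\nu)}\big)-\mathbf 1_{n\le0}\Big]\\&=\frac1\lambda\Big[-\gamma_{\rm E}+\sum_{j\ne0}\Gamma\Big(\frac{2\pi ij}{\lambda}\Big)e^{2\pi ij\nu}\Big].\end{aligned} \tag{13}$$

*Here $\gamma_{\rm E}$ is Euler's constant. Formula (12) also holds for $1-N(\tau)$.*

For fixed $B$ we have $\kappa\to0$, and the term $F_1$ drops out. One level carries probability $h\Delta\rho$, so (12) resolves the decay of individual levels.

*Proof.* It suffices to argue along sequences as in Lemma 2.

**Step 1: the Abel mean.** Fix $p>0$ and put $\eta=ph/\tau$, which is exponentially small. The function $\Phi$ is the Laplace transform of $\Psi$ in time, so Plancherel's theorem gives

$$\bar N(p):=p\int_0^\infty e^{-p\sigma}N(\sigma\tau)\,d\sigma=\frac\eta\pi\int_{\mathbb R}\|\Phi(E'+i\eta)\|^2\,dE'. \tag{14}$$

By Lemma 1(d) and (5), up to exponentially small errors, the range $E'\ge1$ contributes nothing and the range $E'\le-1$ contributes $\mu_\eta((-\infty,-1])$.

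For $|E'|\le1$ define

$$q=\frac{\eta\|f\|^2}{\eta\|f\|^2+h}.$$

Equations (5) and (6) give

$$\eta\|\Phi\|^2-q\,\mathrm{Im}\,G=(1-q)\,\eta\,\big(\|\Phi\|^2-|d|^2\|f\|^2\big)=O\big(\eta(\|\Phi\|+1)\big).$$

By (14) and the Cauchy-Schwarz inequality, the integral of this error is $O(\eta^{1/2})$. So this range contributes $\int q\,d\mu_\eta$.

Fix a small $\delta>0$ and distinguish three cases.

- If $E'\le E-\delta$, Lemma 1(b) with $x_0=x_1(E-\delta/2)$ gives $\|f\|^2\ge ch\,e^{2S(E-\delta/2)}$. So $1-q$ is exponentially small.
- If $E'\ge E+\delta$, Lemma 1(a) and (c), with $\epsilon$ small, show that $q$ is exponentially small.
- If $|E'-E|\le\delta$, Lemma 1(a) gives $|q-\mathbf 1_{\zeta<0}|\le Ce^{-c|\zeta|}$. It also gives $q\to p/(p+e^{\lambda\zeta})$ locally uniformly in $\zeta$.

Write $q=\mathbf 1_{E'\le E_0}+(q-\mathbf 1_{E'\le E_0})$. Apply Lemma 2(iii) to the first term and Lemma 2(i), (ii) to the second. The result is

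$$\frac{\bar N(p)-F(E)-h\kappa F_1(E)}{h}\longrightarrow\Delta\rho\Big[\frac12-\nu+\sum_n\Big(\frac{p}{p+e^{\lambda(n-\nu)}}-\mathbf 1_{n\le0}\Big)\Big]. \tag{15}$$

**Step 2: removing the average.** Define

$$g_h(\sigma)=\frac{N(\sigma\tau)-F(E)-h\kappa F_1(E)}{h},\qquad g(\sigma)=\Delta\rho\Big[\frac12-\nu+\sum_n\big(e^{-\sigma e^{\lambda(n-\nu)}}-\mathbf 1_{n\le0}\big)\Big].$$

Both functions are non-increasing. Equation (15) says that their Abel means satisfy $\bar g_h(p)\to\bar g(p)$ for every $p>0$. Integration by parts gives

$$\bar g_h(p+1)-\bar g_h(p)=\int_0^\infty e^{-p\sigma}(1-e^{-\sigma})\,(-dg_h),$$

$$g_h(1)-\bar g_h(1)=\int_0^\infty(e^{-\sigma}-\mathbf 1_{\sigma\le1})\,(-dg_h).$$

The same identities hold for $g$, term by term.

By the first identity, the finite positive measures $e^{-\sigma/2}(1-e^{-\sigma})(-dg_h)$ have Laplace transforms that converge on $[0,\infty)$ to that of the corresponding measure for $g$. By the continuity theorem [16], the measures converge weakly. The second identity integrates against them a bounded function whose only discontinuity is at $\sigma=1$, where the limit has no atom. Hence $g_h(1)\to g(1)=\Delta\rho\,\Sigma$. This is (12) for $1-N$.

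**Step 3: the probability between $b$ and infinity.** We show that $\|\Psi(\tau)\|_{L^2(x_*,\infty)}$ is exponentially small. With $z=E'+i\eta$ and $\eta=h/\tau$,

$$\Psi(\tau)=\frac1{2\pi i}\int_{\mathbb R} e^{-iz\tau/2h}\,\Phi(z)\,dE'.$$

Let $\chi(E')$ be smooth, supported in $[-2,W_*-\epsilon^2/2]$, and equal to 1 on $[-1,W_*-\epsilon^2]$.

In the part with $1-\chi$, integrate by parts once. We have

$$\partial_z\Phi=R^2\Psi_0=z^{-2}(RL-1)^2\Psi_0,$$

and the norms of $L\Psi_0$ and $L^2\Psi_0$ are bounded. Lemma 1(c) and (d) then bound this part by $C_\epsilon\,\tau^{-1}h^{-1}e^{18\epsilon/h}$. This is exponentially small if $\epsilon$ is small.

On the support of $\chi$, use Lemma 1(b) with $E_1=W_*-\epsilon^2/2$, and put $J=[x_0,x_0+h]$. Then $\|f\|_{L^2(x_*,\infty)}\le e^{-c/h}|\int_Jf|$. By (6),

$$\|\Phi\|_{L^2(x_*,\infty)}\le Ce^{-c/h}\big(1+|\langle\mathbf 1_J,R(z)\Psi_0\rangle|\big).$$

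For any $\phi$, the function $\langle\phi,R\phi\rangle$ is the Stieltjes transform of a positive measure of mass $\|\phi\|^2$. By polarization, the matrix element above is the Stieltjes transform of a complex measure of bounded total variation. The integral of its modulus over $-2\le E'\le1$ is therefore $O(\ln(1/\eta))=O(1/h)$. So this part is exponentially small too, and (12) follows.

**Step 4: the Fourier series.** The first expression in (13) has period 1 in $\nu$. Its mean is $\lambda^{-1}\int_0^\infty(e^{-t}-\mathbf 1_{t<1})\,dt/t=-\gamma_{\rm E}/\lambda$. Its derivative is $\partial_\nu\Sigma=M-1$, where

$$M(\nu,\lambda)=\lambda\sum_ne^{\lambda(n-\nu)}\exp\big(-e^{\lambda(n-\nu)}\big)=\sum_{j\in\mathbb Z}\Gamma\Big(1+\frac{2\pi ij}\lambda\Big)e^{2\pi ij\nu}. \tag{16}$$

The coefficients follow from the substitution $t=e^{\lambda(n-\nu)}$. Integrating (16) gives the second expression in (13). ∎

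### B. Earlier times and comparison with WKB

**Proposition.** *If $\tau\to\infty$ as $h\to0$, however slowly, then $TP(\tau)\ge1-F(W_*)-o(1)$. If also $h\ln\tau\to0$, then $N(\tau)=F(W_*)+o(1)$.*

*Proof.* By (5), (14) and Lemma 1(d),

$$\bar N(p)\le\mu_\eta((-\infty,W_*+\epsilon])+C_\epsilon\,p/\tau.$$

Monotonicity gives $N(\tau)\le\bar N(p)/(1-e^{-p})$. Use the weak convergence of $\mu_\eta$, and then let $\epsilon\to0$ and $p\to\infty$. This gives $N\le F(W_*)+o(1)$, and $TP\ge1-N$ proves the first claim. The reverse inequality for $N$ follows from Theorem 1 and monotonicity, by taking $E$ close to $W_*$. ∎

Thus $TP$ is of order one, while the WKB transmission coefficient at the mean energy is exponentially small. Explicitly,

$$1-F(W_*)=\mathrm{erfc}\sqrt Y+2\sqrt{Y/\pi}\,e^{-Y},\qquad Y=\frac{3V_{max}}{2E_m}.$$

For $\alpha=1$ and $A=B=0.001$, where $V_{max}=223.53$, this compares with [2] as follows.

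| $E_m$ | $1-F(W_*)$ | $TP$ at $\tau=100$ in [2] |
|---|---|---|
| 222 | 0.39 | $5.7\times10^{-3}$ |
| 199 | 0.34 | $3.5\times10^{-14}$ |
| 99 | 0.08 | $6.8\times10^{-32}$ |

The middle column evaluates the limit formula. It is not a certified bound at this value of $h$.

A possible cause of the discrepancy is the time step $\delta\tau$. The Crank-Nicolson scheme evolves with the Hamiltonian $(2/\delta\tau)\arctan(\delta\tau\hat H/2)$. It slows a component of energy $\mathcal E$ by the factor $1+\mathcal E^2\delta\tau^2/4$ while conserving the norm exactly. The step is not reported in [2], so we offer this only as a suggestion.

### C. Tunneling probability as a function of $E_m$, $A$ and $B$

We now vary one parameter at a time. The time $\tau$ is held fixed and is assumed to remain a long time throughout the variation.

**Theorem 2.** *Fix $\varepsilon>0$. The following hold for all sufficiently small $h$.*

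*(i) $TP$ strictly increases when $E_m$ increases by at least $\varepsilon$, or when $\ln A$ increases by at least $\varepsilon h$.*

*(ii) If $\alpha\le1/3$, then $TP$ strictly increases when $B$ increases so that $\beta$ grows by at least $\varepsilon h$.*

*(iii) Let $\alpha>1/3$, and fix $0<B_1<B_2$ and $E\in(0,1/4)$. If $\alpha<2/3$, take $E$ below a positive constant depending on $\alpha$. Define $\tau$ by (11) at $B=B_1$. As $B$ runs through $[B_1,B_2]$, $TP$ alternately rises and falls by at least $ch$, and the number of alternations tends to infinity as $h\to0$. For $\alpha=1$ this number is at least $cA^{-1/12}$.*

*Proof.* For (i) and (ii), we divide the variation into steps whose lengths lie between the stated minimum and twice that. It is enough to treat one step.

Changing $E_m$ leaves $E$, $\nu$ and $\lambda$ unchanged, and $\partial_\vartheta F=-E\rho/\vartheta<0$. On one step, the other terms of (12) change by $o(h)$. This proves the claim for $E_m$.

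Next let a parameter $\xi$ lower the potential at the rate $D(x)=-\partial_\xi W>0$. Let $D_w$ and $D_b$ be the averages of $D$ over $(0,x_1)$ and $(x_1,x_2)$, with weight $dx/|k|$. Then

$$\partial_\xi\theta=\frac{t_wD_w}{4h},\qquad \partial_\xi S=-\frac{t_bD_b}{4h}.$$

Consider a step on which $\int(D_w+D_b)\,d\xi=O(h)$. The quantities $t_w$, $t_b$, $\rho$ and $\kappa F_1$ change by $o(1)$, and by (11) so does $S$. Therefore

$$\delta E=-\int D_b\,d\xi+o(h),\qquad \delta\nu=\frac1{h\Delta}\int(D_w-D_b)\,d\xi+o(1).$$

Inserting this in (12) and using $\partial_\nu\Sigma=M-1$, we obtain

$$\delta TP=\rho\int\big[D_w+(D_b-D_w)\,M(\nu,\lambda)\big]\,d\xi+o(h). \tag{17}$$

If $D$ is non-decreasing in $x$, then $D_b\ge D_w$. Since $M>0$, the integrand is then at least $D_w$, which is bounded below by a positive constant.

The quantities $\theta$, $S$, $t_w$, $t_b$, $F$ and $h\rho$ do not depend on the unit chosen for $a$. So we may keep that unit fixed during a step in $A$. Then $W=x^2-x(\xi x^\gamma+\beta)^{3/\gamma}$, with $\xi\propto A$, and $x\,\partial_x\ln D\ge4$. This completes (i).

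For $B$, take $\xi=\beta$. Then

$$D=\frac3\gamma\,x\,(x^\gamma+\beta)^{3/\gamma-1},\qquad x\,\partial_x\ln D=1-(\gamma-3)w,$$

with $0<w\le1$. So $D$ is non-decreasing when $\gamma\le4$, which proves (ii).

In (iii), $\beta\to0$ uniformly on $[B_1,B_2]$, and the energy defined by (11) stays within $o(1)$ of $E$. The function $D$ tends to $D^0=(3/\gamma)x^{4-\gamma}$, which is strictly decreasing. Hence

$$D_b/D_w\to r_0\in[0,1).$$

If $\gamma\ge5$, then $D^0$ is not integrable at the origin, so $D_w\to\infty$ and $r_0=0$.

The range of $\beta$ has length of order $h^{\gamma/6}$. So $h^{-1}\int D_w\,d\beta\to\infty$, and $\nu$ passes through a diverging number of periods. For $\gamma=6$ we have $D_w\asymp\beta^{-1/6}$, and this number is of order $h^{-1/6}\asymp A^{-1/12}$.

On each period, (17) becomes

$$\delta TP=h\Delta\rho\int\Big[\frac1{1-r_0}-M(\nu,\lambda)\Big]d\nu+o(h).$$

By (16), $M$ has mean 1. It is not constant, because $\Gamma$ has no zeros. So $M<1$ on part of every period, and there $TP$ rises. On another part $TP$ falls, provided that

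$$(1-r_0)\max_\nu M>1. \tag{18}$$

For $\gamma\ge5$, that is $\alpha\ge2/3$, condition (18) holds at every $E$ because $r_0=0$.

For $4<\gamma<5$, let $E\to0$ at $\beta=0$. Then $t_w\to\pi$ and $t_b\to\infty$, so $\max M\ge\lambda/e\to\infty$. Meanwhile $D_b\le D^0(x_1)$, and

$$\frac{D_w}{D^0(x_1)}\to\frac2\pi\int_0^1\frac{t^{4-\gamma}\,dt}{\sqrt{1-t^2}}>1 .$$

Thus $r_0$ stays away from 1, and (18) holds for all small $E$. ∎

The threshold has a simple meaning. At large $a$, the gas acts as a cosmological constant plus a fluid with equation of state $p=\alpha\rho$, and raising $B$ lowers the potential in proportion to $a^{1-3\alpha}$. A fluid stiffer than radiation lowers the well more than the barrier. Each level then sinks relative to the barrier and lives longer, although the barrier is lower at any fixed energy. A calculation at fixed energy does not see this effect.

## VI. Initial conditions for inflation

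Theorem 1 determines the duration of the Planck era. Suppose $E_m<V_{max}$, as in [2]. The median of the Maxwell law then lies below the top of the barrier, at $E_{med}\approx1.183\,\vartheta$, which is a radiation energy of about $0.789E_m$. By (12), $TP$ reaches $1/2$ when

$$\ln\tau=(2+o(1))\,S(E_{med}).$$

For $E_m=220$ and $A=B=0.001$, interpolating the WKB column in the appendix of [2] gives $e^{2S}\approx10^{99}$ at this energy. The duration quoted in [2] for the same packet is $1.2\times10^5$. So a finite fraction of the probability leaves promptly over the barrier, and the rest leaves over an exponentially wide range of times.

The proof also gives the radiation content of the emerging universes. The energy spectrum of the wave that reaches infinity, damped on the time scale $\tau$, is $\pi^{-1}h|d|^2dE'$. By (5) and Step 1, it tends weakly to $\rho(E')\,\mathbf 1_{E'>E}\,dE'$, with $E$ given by (11).

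The initial data for inflation are therefore distributed, and $E_m$ only sets the width of their distribution. A universe with $E'<W_*$ starts at rest at $x_2(E')$, and one with $E'>W_*$ passes over the barrier. In both cases $W'<0$ from then on, and the classical solution approaches de Sitter expansion.

## VII. Conclusion and final remarks

We have obtained the tunneling probability of the time-dependent model to better than the weight of one level, for every generalized Chaplygin gas with $0<\alpha\le1$. The reported growth with $E_m$ and $A$ is confirmed. Growth with $B$ holds at all long times precisely when the gas is no stiffer than radiation. For the standard gas, $TP$ oscillates with $B$ on every exponentially long time scale covered by (11), so the preference for the largest $B$ stated in [2, 4] does not hold in general.

The results are asymptotic as $A\to0$ and use the outgoing condition at infinity. Monotonicity is proved for increments down to any fixed fraction of the level-spacing scale, not for infinitesimal ones. The oscillation is established at exponentially long times. At earlier times we have proved only the leading-order Proposition.

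## Appendix: Proof of Lemma 1

We use Olver's error bounds [17, Chs. 6 and 11]. On an interval with no turning point, or with one simple turning point, there are solutions given by the Liouville-Green or Airy approximations, together with their first derivatives. The error, relative to the envelope, is at most $C(e^{C\mathcal V}-1)$, where $\mathcal V$ is the variation of the error-control function. Treating $i\eta$ as a perturbation gives

$$\mathcal V=O(h)+O\Big(\frac\eta h\int\frac{dx}{|k|}\Big)=o(1).$$

Uniformity in $\beta$ follows from Section II. The integrals converge at infinity because $W\sim-x^4$. For $E\le-1$, the substitution $x=|E|^{1/4}X$ gives a compact family of potentials, with $h$ replaced by $h|E|^{-3/4}$. So the bounds are uniform in $E$ there too.

**(b)** The only turning point in $[x_0,\infty)$ is $x_2$. There $f$ is the Airy solution $\mathrm{Bi}+i\,\mathrm{Ai}$ with unit flux. This gives the stated form under the barrier, and also

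$$|f|\le C|k|^{-1/2}\exp\Big(\frac1h\int_x^\infty\sqrt{(W-E)_+}\Big).$$

Since $\int dx/|k|\le C$, the bound on the norm follows.

**(a)** At a fixed point inside the barrier, match (b) and its derivative to the Airy solutions at $x_1$. The ratio of the coefficient of $\mathrm{Bi}$ to that of $\mathrm{Ai}$ is exponentially small. In the well, away from $x_1$ and up to a constant phase,

$$f=2e^Sk^{-1/2}\Big[\sin\Big(\frac1h\int_x^{x_1}k+\frac\pi4\Big)+o(1)\Big],$$

and the corresponding formula holds for $hf'$. Evaluating at $x=0$ gives the statement about $m$. The envelope $1/|k|$ is integrable at $x_1$, and $\sin^2$ averages to $1/2$. Hence $\|f\|^2=2e^{2S}\int_0^{x_1}dx/k\,(1+o(1))$.

**(c)** On $[2,\infty)$ the Liouville-Green bounds apply. On $[0,2]$ put $\tilde k=((E-W)_++\epsilon^2)^{1/2}$. For any solution $\phi$, the quantity $Q=\tilde k|\phi|^2+|h\phi'|^2/\tilde k$ satisfies

$$|Q'|\le\big(|\tilde k'|/\tilde k+3\epsilon/h\big)\,Q.$$

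So amplitudes change by at most a factor $C_\epsilon e^{3\epsilon/h}$ across $[0,2]$. This bounds $\|f\|$, $\|u\|$ and $|hf'(0)|$. By (3), $1/|f(0)|\le|hf'(0)|$. The kernel (4) now gives the bound on $R$.

**(d)** There is no turning point if $E\ge W_*+\epsilon$, and exactly one if $E\le-1$. In both cases (4) satisfies

$$|R(x,x')|\le\frac Ch\,|k(x)k(x')|^{-1/2}\exp\Big(-\frac1h\int_{x_<}^{x_>}\sqrt{(W-E)_+}\Big),$$

with $\int_0^\infty dx/|k|\le C$. The Hilbert-Schmidt norm is therefore $O(1/h)$.

The functions $\Psi_0$ and $L\Psi_0$ are both bounded by $Ch^{-1/2}e^{-cx^2/h^2}$. Their images under $R$ thus have norm $O(h^{-1/2})$. For $E\le-1$ we have $W-E\ge1/3$ on $[0,1]$, so the outgoing coefficients of these images are $O(e^{-c/h})$. The identity $\Phi=z^{-1}(RL\Psi_0-\Psi_0)$ supplies the decay in $|E|$. ∎
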